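\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}

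\begin{document}

\title{Hexagonal platelets emerging from a three-dimensional Turing bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formal theories predict that the smallest localised patterns near a three-dimensional Turing instability are spherical or body-centred cubic. We prove that they are neither. At distance $\mu$ from onset they are flat hexagonal platelets, with amplitude of order $\mu$, diameter of order $\mu^{-1/2}$ and thickness of order $\mu^{-1/4}$. For generic reaction-diffusion systems on $\R^3$ we find the sharp lower bound on the size of a localised steady state, and show that every steady state of comparable size is asymptotically a finite sum of platelets. We construct exact steady platelets when the system is variational, and solutions that keep the shape of a platelet for all time when it is not. For the Swift--Hohenberg equation, the nucleation barrier is asymptotic to a multiple of $\mu^{7/4}$, while the barrier for spherical droplets is at least of order $\mu^{3/2}$. The proofs treat the full equations, without truncation, symmetry assumptions or computer assistance.
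\end{abstract}

\section{Introduction}

Patches of pattern surrounded by a uniform state appear in chemical reactions, in nonlinear optics and in freezing liquids; see the review \cite{BHL}. The smallest such patch is of particular interest, because it marks the threshold between disturbances that decay and disturbances that grow. In the theory of crystallisation it is called the critical nucleus. Near a Turing instability in three space dimensions, rigorous descriptions of localised patterns have concerned spherically symmetric states \cite{MS,Hill}, and the shape of the smallest pattern has only been studied by formal and numerical methods. In this paper we determine that shape.

We consider reaction-diffusion systems
\begin{equation}\label{e:RD}
\bu_t=\bD\Delta\bu-\mathbf{f}(\bu,\mu),\qquad x\in\R^3,\quad \bu\in\R^N,
\end{equation}
where $N\geq2$, the matrix $\bD$ is invertible, $\mathbf{f}\in C^3$ and $\mathbf{f}(\mathbf{0},\mu)=\mathbf{0}$. The steady states of the Swift--Hohenberg equation
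\begin{equation}\label{e:SH}
u_t=-(1+\Delta)^2u-\mu u+\gamma u^2-u^3,\qquad \gamma\neq0,
\end{equation}
fit into this framework through $\bu=(u,(1+\Delta)u)$.

Previous mathematical work on non-radial patterns has mostly been planar. Hill, Bramburger and Lloyd \cite{HBL1,HBL2} constructed dihedral patches and rings for finite angular truncations of two-component systems, and asked how to pass to the full equation. Formal amplitude equations are derived in \cite{HL}. Exact planar patterns at particular parameter values are obtained with computer assistance in \cite{CLN,BC,XWX}. The closest rigorous result to ours is that of Lenzmann and Weth \cite{LW}, who used the Stein--Tomas inequality and Knapp's example to prove that ground states of $(1+\Delta)^2u+\mu u=|u|^{q-2}u$ are non-radial for small $\mu$ and suitable $q$. Their nonlinearity is odd, so it lacks the three-wave resonance that governs a generic Turing instability.

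In the physics literature, Alexander and McTague \cite{AM} argued that this resonance favours body-centred cubic (bcc) order. Klein and Leyvraz \cite{KL,Klein} described critical droplets near the instability as lattice patterns under a slowly varying envelope. Barros and Klein \cite{BK} later concluded, from scaling arguments and numerics, that spherical `onion' droplets are universally favoured in three dimensions close to the instability. On the other hand, simulations of deeply quenched liquids show anisotropic droplets among stacked hexagonal planes \cite{WGK}.

The mechanism behind our results is a scaling count. A pattern of amplitude $\mu$ has energy of order $\mu^3$ per unit volume. A bcc droplet must extend a distance $\mu^{-1/2}$ in every direction, so its energy is of order $\mu^{3/2}$, as is that of a spherical spot. However, a single resonant triad of wave vectors lies in a plane. Perpendicular to this plane its envelope may vary on the shorter scale $\mu^{-1/4}$, which is familiar from the Newell--Whitehead--Segel theory of stripes \cite{NW,Segel}. The resulting platelet has volume $\mu^{-5/4}$ and energy $\mu^{7/4}$. The difficulty is to prove that nothing does better, and that everything which does as well is made of platelets.

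Our approach rests on the sharp inequality
\begin{equation}\label{e:key}
\Big|\int_{\R^3}v^3\Big|\leq (S+o(1))\,\mu^{-7/8}\big(\|(1+\Delta)v\|_2^2+\mu\|v\|_2^2\big)^{3/2},\qquad \mu\to0^+,
\end{equation}
and on a description of the functions that nearly saturate it. The inequality is false for $\int|v|^3$, where the optimal power is $\mu^{-1}$ \cite{LW}. Convolution estimates for transversal surfaces \cite{BHT} do not apply either, since the normals to the unit sphere at a resonant triad are coplanar. We prove \eqref{e:key} by counting nearly equilateral triangles. The passage from a refined inequality to profiles follows the strategy of \cite{Bourgain,CS}, combined with concentration-compactness arguments in the manner of \cite{BL,Lions,Struwe}. The reduction to a band of critical wave numbers is modelled on work on water waves \cite{BGW}.

Section~\ref{s:results} contains the hypotheses and main results. The steady problem is treated in Section~\ref{s:steady} and the time-dependent problem in Section~\ref{s:dynamic}. Section~\ref{s:disc} discusses what remains open. A geometric lemma and two properties of the amplitude system are proved in the appendices.

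\section{Main Results}\label{s:results}

With $\bF=\bD^{-1}\mathbf{f}$, steady states of \eqref{e:RD} satisfy
\begin{equation}\label{e:steady}
\Delta\bu=\bF(\bu,\mu)=\bM_1\bu+\mu\bM_2\bu+\mathbf{Q}(\bu,\bu)+O(\mu^2|\bu|+|\mu||\bu|^2+|\bu|^3).
\end{equation}
For $N=2$, our first assumption is the Turing hypothesis of \cite{HBL2}.

\begin{hyp}[\em Turing instability]\label{h:1}
The number $-1$ is an algebraically double and geometrically simple eigenvalue of $\bM_1$, and $\bM_1$ has no other eigenvalue in $(-\infty,0]$.
\end{hyp}

Choose $U_0\neq0$ and $U_1$ with $(\bM_1+1)U_0=0$ and $(\bM_1+1)U_1=U_0$. Let $U_0^*,U_1^*$ be the dual basis of the generalised eigenspace of $\bM_1^T$, so that $U_i^*\cdot U_j=\delta_{ij}$, $(\bM_1^T+1)U_1^*=0$ and $(\bM_1^T+1)U_0^*=U_1^*$.

\begin{hyp}[\em Non-degeneracy]\label{h:2}
The numbers $U_1^*\cdot\bM_2U_0$ and $U_1^*\cdot\mathbf{Q}(U_0,U_0)$ are non-zero.
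\end{hyp}

After multiplying $\mu$ by a non-zero constant, and $U_0,U_1$ by another, we may assume that these numbers are $-1$ and $1$, respectively. No condition is imposed on the cubic terms. The next assumption is used only to construct steady states.

\begin{hyp}[\em Variational structure]\label{h:3}
There is an invertible symmetric matrix $\bG$, not necessarily definite, such that $\bG\bF(\bu,\mu)=\nabla_{\bu}\mathcal{V}(\bu,\mu)$ for some function $\mathcal{V}$.
\end{hyp}

In this case $\bG\bM_1=\bM_1^T\bG$. We can therefore scale $\bG$ so that $\bG U_0=U_1^*$, and then $\bG U_1=U_0^*+aU_1^*$ for some $a$. Replacing $U_1$ by $U_1-\frac a2U_0$, we arrange that $\bG U_1=U_0^*$. Hypothesis~\ref{h:3} holds for FitzHugh--Nagumo systems, with $\bG$ diagonal. The Swift--Hohenberg equation satisfies Hypotheses~\ref{h:1}--\ref{h:3}, with $U_0=\gamma^{-1}(1,0)$, $U_1=\gamma^{-1}(0,1)$ and $\bG$ anti-diagonal.

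We measure the size of a pattern by
\[
\cN_\mu(\bu)=\mu^{-7/4}\|U_0^*\cdot\bu\|_\mu^2,\qquad\text{where}\qquad \|v\|_\mu^2=\|(1+\Delta)v\|_2^2+\mu\|v\|_2^2 .
\]
Write $x=(y,z)\in\R^2\times\R$, and fix horizontal unit vectors $e_1,e_2,e_3$ with $e_1+e_2+e_3=0$, indexed modulo $3$. Given complex functions $A=(A_1,A_2,A_3)$ of $(Y,Z)\in\R^2\times\R$, the associated \emph{platelet} is
\begin{equation}\label{e:platelet}
P_\mu[A](x)=2\mu\operatorname{Re}\sum_{j=1}^3A_j(\mu^{1/2}y,\mu^{1/4}z)\,\re^{\ri e_j\cdot x}.
\end{equation}
Its $L^2$ norm is of order $\mu^{3/8}$. The envelopes will solve the parameter-free amplitude system
\begin{equation}\label{e:amp}
A_j+\big(2\ri\,e_j\cdot\nabla_Y+\partial_Z^2\big)^2A_j=2\,\overline{A_{j+1}A_{j+2}},\qquad j=1,2,3 .
\end{equation}
Let $(\xi,\zeta)$ be the Fourier variables dual to $(Y,Z)$, and put $s_j=2e_j\cdot\xi+\zeta^2$. Let $X$ be the real Hilbert space of all $A$ for which the norm below is finite, and define
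\[
\|A\|^2=2\sum_{j=1}^3\int(1+s_j^2)|\hat A_j|^2,\qquad T(A)=12\operatorname{Re}\int A_1A_2A_3,\qquad \cJ(A)=\tfrac12\|A\|^2-\tfrac13T(A).
\]
The cubic form $T$ is initially defined when the $\hat A_j$ have compact support.

\begin{lem}\label{l:amp}
The form $T$ extends continuously to $X$, and $S=\sup_{\|A\|=1}T(A)\in(0,\infty)$ is attained.
\end{lem}

The solutions of \eqref{e:amp} in $X$ are the critical points of $\cJ$. They satisfy $\|A\|^2=T(A)$, so a non-zero solution has $\|A\|\geq1/S$ and $\cJ(A)=\frac16\|A\|^2\geq c_*:=1/(6S^2)$. We call the solutions with $\|A\|=1/S$ \emph{ground states}. They exist by Lemma~\ref{l:amp}, being the maximisers divided by $S$. We can now state our main result.

\begin{thm}\label{t:main}
Assume Hypotheses~\ref{h:1} and \ref{h:2}. There are $\rho,c,\mu_0>0$ with the following properties, where a \emph{small pattern} means a non-zero solution $\bu\in H^2(\R^3,\R^N)$ of \eqref{e:steady} with $\|\bu\|_\infty\leq\rho$.
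\begin{enumerate}
\item[(i)] Let $\bu_n$ be small patterns at parameter values $\mu_n\to0^+$, with $\cN_{\mu_n}(\bu_n)$ bounded. Along a subsequence there are an integer $J\geq1$, non-zero solutions $A^1,\dots,A^J\in X$ of \eqref{e:amp} and rigid motions $g_n^i$ of $\R^3$ such that
\[
\Big\|\bu_n-\sum_{i=1}^J\big(P_{\mu_n}[A^i]\circ g_n^i\big)U_0\Big\|_2=o(\mu_n^{3/8}),\qquad \cN_{\mu_n}(\bu_n)\to\sum_{i=1}^J\|A^i\|^2 .
\]
In particular, all small patterns satisfy $\cN_\mu(\bu)\geq S^{-2}-o(1)$ as $\mu\to0^+$. If $\cN_{\mu_n}(\bu_n)\to S^{-2}$, then $J=1$ and $A^1$ is a ground state.
\item[(ii)] For $\mu\in(0,\mu_0)$, every spherically symmetric small pattern satisfies $\cN_\mu(\bu)\geq c\mu^{-1/4}$.
\item[(iii)] If Hypothesis~\ref{h:3} also holds, then for every $\mu\in(0,\mu_0)$ there is a small pattern $\bu_\mu$, and $\|\bu_\mu\|_{H^2}\to0$ and $\cN_\mu(\bu_\mu)\to S^{-2}$ as $\mu\to0^+$.
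\end{enumerate}
\end{thm}

\begin{rmk}
By (i), the solutions in (iii) are asymptotically single platelets. All three components of a ground state are non-zero (Lemma~\ref{l:shape}), so the Fourier transform of $\bu_\mu$ concentrates at the six vertices of a regular hexagon. The linear part of any symmetry of $\bu_\mu$ must nearly preserve this hexagon. Hence, for small $\mu$, the smallest patterns are not spherical or axisymmetric, and they have no tetrahedral, cubic or icosahedral symmetry.
\end{rmk}

Without Hypothesis~\ref{h:3} we do not prove that steady platelets exist. We prove instead that there are platelets which persist for all time. For this we need the usual dynamic form of the Turing hypothesis.

\begin{hyp}[\em Marginal stability]\label{h:4}
The eigenvalues of $\bD$ have positive real part. For every $\kappa\geq0$ the eigenvalues of $-\bD(\kappa+\bM_1)$ have negative real part, apart from an algebraically simple eigenvalue $0$ when $\kappa=1$.
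\end{hyp}

\begin{thm}\label{t:dyn}
Assume Hypotheses~\ref{h:1}, \ref{h:2} and \ref{h:4}, and let $\theta>0$. For every sufficiently small $\mu>0$, the system \eqref{e:RD} has a solution $\bu\in C([0,\infty),H^{7/4}(\R^3,\R^N))$ with the following property. For each $t\geq0$ there are a ground state $A$ and a rigid motion $g$ such that
\[
\big\|\bu(t)-(P_\mu[A]\circ g)U_0\big\|_2\leq\theta\mu^{3/8}.
\]
\end{thm}

Finally, \eqref{e:SH} is the gradient flow of $\mathcal{E}_\mu(u)=\frac12\|u\|_\mu^2+\int(\frac14u^4-\frac\gamma3u^3)$. Its \emph{nucleation barrier} $\mathcal{B}_\mu$ is the infimum of $\max\mathcal{E}_\mu$ over all continuous paths in $H^2(\R^3)$ from $0$ to the set $\{\mathcal{E}_\mu<0\}$.

\begin{cor}\label{c:SH}
For every $\gamma\neq0$ we have $\mathcal{B}_\mu=(c_*\gamma^{-2}+o(1))\mu^{7/4}$ as $\mu\to0^+$. The steady platelets of Theorem~\ref{t:main}(iii) have energy $(1+o(1))\mathcal{B}_\mu$. If only paths of spherically symmetric functions are allowed, the barrier is at least $c'\mu^{3/2}$ for some $c'>0$.
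\end{cor}

\section{Proof of Theorem~\ref{t:main}}\label{s:steady}

We first estimate the cubic interaction in \S\ref{ss:cubic}. In \S\ref{ss:profiles} we pass to the limit $\mu\to0$ for a scalar model functional. The system is reduced to this model in \S\ref{ss:reduce}, and the proof is completed in \S\ref{ss:end}.

The Fourier transform is unitary, and we identify a function of the wave vector $k$ with the multiplier it defines. The support of $\hat v$ is called the spectrum of $v$. We write
\[
\eps=\mu^{1/2},\qquad\delta=\mu^{1/4},\qquad p=1-|k|^2,\qquad\Sigma_\lambda=\{k:||k|-1|\leq\lambda\},\qquad\Omega=\Sigma_{1/10},
\]
and $\chi$ for the indicator function of $\Omega$. The notation $a\lesssim b$ means $a\leq Cb$ with $C$ independent of $\mu$. On real-valued $H^2(\R^3)$, with norm $\|\cdot\|_\mu$, inner product $\langle\cdot,\cdot\rangle_\mu$ and dual norm $\|\cdot\|_*$, we define
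\[
T_\mu(v_1,v_2,v_3)=\mu^{7/8}\int v_1v_2v_3,\qquad T_\mu(v)=T_\mu(v,v,v),\qquad\cJ_\mu(v)=\tfrac12\|v\|_\mu^2-\tfrac13T_\mu(v).
\]

\subsection{The Cubic Interaction}\label{ss:cubic}

The Stein--Tomas inequality \cite[Chapter IX]{Stein} states that $\|\widehat{F\sigma}\|_{L^4(\R^3)}\lesssim\|F\|_{L^2(\sigma)}$, where $\sigma$ is surface measure on $\mathbb{S}^2$. Apply it on each sphere in $\Omega$ and integrate over the radius, using Cauchy--Schwarz and $\int(p^2+\mu)^{-1}\rd|k|\lesssim\mu^{-1/2}$. Outside $\Omega$, use the Sobolev embedding. This gives, for real or complex $v$,
\begin{equation}\label{e:ST}
\|v\|_4+\|v\|_\infty\lesssim\mu^{-1/4}\|v\|_\mu ,
\end{equation}
where the $L^\infty$ bound follows directly from Cauchy--Schwarz in $k$. By H\"older's inequality,
\begin{equation}\label{e:off}
|T_\mu(v,w,\varphi)|\lesssim\mu^{3/16}\|v\|_\mu\|w\|_\mu\|\varphi\|_\mu\qquad\text{if }\hat\varphi=0\text{ on }\{|p|\leq\mu^{3/16}\}.
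\end{equation}
For the remaining frequencies we count triangles. The quantity
\[
t(E_1,E_2,E_3)=\big|\{(k,l)\in E_1\times E_2:-k-l\in E_3\}\big|
\]
is symmetric in the measurable sets $E_j\subset\R^3$.

\begin{lem}\label{l:count}
If $E_j\subset\Sigma_{\lambda_j}\cap\Omega$, then
\[
t(E_1,E_2,E_3)\lesssim\min\big\{|E_1||E_2|,\ \lambda_3(\lambda_1\lambda_2)^{1/3}(|E_1||E_2|)^{2/3}\big\}.
\]
\end{lem}

\begin{proof}
The first bound is trivial. The second uses a form of the classical $L^{3/2}\to L^3$ bound for circular averages \cite{Strichartz}, whose short proof we include. For $a\in[-\frac34,0]$, let $\mathcal{C}_a$ average a function on $\mathbb{S}^2$ over the circle $\{\omega':\omega\cdot\omega'=a\}$. We claim that
\begin{equation}\label{e:circ}
\langle\mathcal{C}_a1_F,1_{F'}\rangle\lesssim(\sigma(F)\sigma(F'))^{2/3}.
\end{equation}
Put $h=(\sigma(F)\sigma(F'))^{1/3}$. We may assume $0<h\leq1$. Let $\mathcal{M}_h$ average over caps of radius $h$. Such a cap meets a circle in length $O(h)$, so $\mathcal{C}_a\mathcal{M}_h$ has kernel $O(1/h)$. On spherical harmonics of degree $\ell\geq1$, the operator $\mathcal{C}_a$ acts as the Legendre polynomial $P_\ell(a)=O(\ell^{-1/2})$ \cite[Theorem 7.3.3]{Szego}. The operator $1-\mathcal{M}_h$ acts as a number of size $O(\min\{1,\ell^2h^2\})$, and it annihilates constants. So $\mathcal{C}_a(1-\mathcal{M}_h)$ has norm $O(h^{1/2})$ on $L^2$. The left side of \eqref{e:circ} is therefore $O(h^{-1}h^3+h^{1/2}h^{3/2})=O(h^2)$, as claimed.

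Now write $k=r\omega$ and $l=r'\omega'$. For fixed $r,r'\in[\frac9{10},\frac{11}{10}]$, the condition $k+l\in\Sigma_{\lambda_3}\cap\Omega$ confines $\omega\cdot\omega'$ to a subinterval of $[-\frac34,0]$ of length $O(\lambda_3)$. With $E^r=\{\omega:r\omega\in E\}$, the bound \eqref{e:circ} gives
\[
t(E_1,E_2,E_3)\lesssim\lambda_3\int\sigma(E_1^r)^{2/3}\rd r\int\sigma(E_2^{r'})^{2/3}\rd r' .
\]
H\"older's inequality in $r$ and $r'$ finishes the proof.
\end{proof}

Call $f\geq0$ \emph{admissible} if $\int(p^2+\mu)f^2\leq1$, and set
\[
\Lambda(f_1,f_2,f_3)=\eps^{7/4}\iint f_1(k)f_2(l)f_3(-k-l)\rd k\rd l .
\]
Then $|T_\mu(v_1,v_2,v_3)|\leq\Lambda(|\hat v_1|,|\hat v_2|,|\hat v_3|)$.

\begin{lem}\label{l:tri}
For $0<\mu\leq1$ and admissible $f_j$ we have $\Lambda(f_1,f_2,f_3)\lesssim1$. Moreover, for each $\eta>0$ there is $K\geq1$ such that, for all small $\mu$ and all admissible $f$,
\begin{equation}\label{e:tail}
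\Lambda(f,f,f)-\Lambda(f1_E,f1_E,f1_E)\leq\eta,\qquad E=\{k\in\Sigma_{K\eps}:K^{-1}\leq\eps^{9/4}f(k)\leq K\}.
\end{equation}
\end{lem}

\begin{proof}
For $\mu$ bounded below, the first claim follows from the Sobolev embedding. For small $\mu$, \eqref{e:off} shows that the parts of the $f_j$ outside $\Omega$ contribute $O(\mu^{3/16})$.

Split $\Omega$ into the shell $\Sigma_\eps$, labelled $i=0$, and the shells $\Omega\cap(\Sigma_{2^i\eps}\setminus\Sigma_{2^{i-1}\eps})$ for $i\geq1$. On shell $i$, an admissible $f$ has $L^2$ norm $O(2^{-i}\eps^{-1})$. For $m\in\mathbb{Z}$, let $E_{i,m}$ be the part of this shell where
\[
2^{-(m+1)/2}<2^i\eps^{9/4}f\leq2^{-m/2}.
\]
Chebyshev's inequality gives $|E_{i,m}|\lesssim2^m\eps^{5/2}$.

Decompose each $f_j$ in this way and consider the term with indices $(i_j,m_j)$. By symmetry, assume that $m_3$ is the largest of the $m_j$, and put $\bar m=2m_3-m_1-m_2\geq0$. Take the geometric mean of the two bounds in Lemma~\ref{l:count}, with weights $1-\alpha$ and $\alpha$. Both bounds carry the factor $\eps^5$, and $\eps^{7/4}\eps^{-27/4}\eps^5=1$. So the term is $O(2^{\beta})$, where
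\begin{align*}
\beta&=-\sum_ji_j-\tfrac12\sum_jm_j+\alpha\big(i_3+\tfrac13(i_1+i_2)\big)+\big(1-\tfrac\alpha3\big)(m_1+m_2)\\
&\leq-(1-\alpha)\sum_ji_j+\big(\tfrac12-\tfrac{2\alpha}3\big)m_3-\big(\tfrac12-\tfrac\alpha3\big)\bar m .
\end{align*}
Choose $\alpha=\frac12$ if $m_3\leq0$ and $\alpha=\frac78$ if $m_3>0$. Then $\beta\leq-\frac1{12}(\sum_ji_j+|m_3|+\bar m)$. The sum over all six indices converges, uniformly in $\mu$ and the $f_j$, which proves the first claim. For the second, keep finitely many terms so that the others sum to at most $\eta/2$. The sets that have been kept lie in $E$ when $K$ is large.
\end{proof}

Thus only sets of measure comparable to $\eps^{5/2}$ contribute. The next lemma identifies their shape. A \emph{plate of size $C$} is a set of the form
\[
R\{e_1+(\eps\xi,\delta\zeta):|\xi|\leq C,\ |\zeta|\leq C\},\qquad R\in SO(3).
\]

\begin{lem}\label{l:plate}
Given $K,\eta>0$ there are $c,C>0$ such that the following holds for all small $\mu$. If $E'\subset E\subset\Sigma_{K\eps}$, $|E|\leq K\eps^{5/2}$ and $t(E',E,E)\geq\eta\eps^5$, then some plate of size $C$ meets $E'$ in measure at least $c\eps^{5/2}$.
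\end{lem}

The proof is given in Appendix~\ref{a:plate}.

\subsection{The Platelet Limit}\label{ss:profiles}

For $A\in X$, let $A^\mu$ be obtained by restricting each $\hat A_j$ to $\{|(\xi,\zeta)|\leq\mu^{-1/8}\}$, and put $I_\mu A=\mu^{-7/8}P_\mu[A^\mu]$. On this set
\[
p\big(e_j+(\eps\xi,\delta\zeta)\big)=-\eps(s_j+\eps|\xi|^2)=-\eps\big(s_j+O(\mu^{1/4})\big).
\]
For small $\mu$, the spectrum of $I_\mu A$ therefore lies in $\{|p|\leq\mu^{3/16}\}$, within $O(\mu^{1/8})$ of the six points $\pm e_j$. Three of these points sum to zero only if they are $e_1,e_2,e_3$ or their negatives. Writing $T(\cdot,\cdot,\cdot)$ for the symmetric trilinear form of $T$, we obtain
\begin{equation}\label{e:embed}
\langle I_\mu A,I_\mu B\rangle_\mu=\langle A^\mu,B^\mu\rangle+O(\mu^{1/4})\|A\|\|B\|,\qquad T_\mu(I_\mu A,I_\mu B,I_\mu\Phi)=T(A^\mu,B^\mu,\Phi^\mu).
\end{equation}
By Lemma~\ref{l:tri}, $T$ is bounded on $X$. We also note that
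\begin{equation}\label{e:L2}
\|\mu^{7/8}I_\mu A-P_\mu[A]\|_2=o(\mu^{3/8}),\qquad\|\mu^{7/8}v\|_2\leq\mu^{3/8}\|v\|_\mu .
\end{equation}

Let $\mu_n\to0^+$ and abbreviate the subscript $\mu_n$ to $n$. A sequence $v_n$ is \emph{bounded} if $\|v_n\|_n$ is bounded. We say that it has \emph{profile} $A$ if, for each $j$,
\[
\hat V_{j,n}(\xi,\zeta):=\mu_n^{9/8}\,\hat v_n\big(e_j+(\eps_n\xi,\delta_n\zeta)\big)\rightharpoonup\hat A_j\qquad\text{weakly in $L^2$ of every bounded set.}
\]
Every bounded sequence has a subsequence with a profile $A\in X$, and $\|A\|\leq\liminf\|v_n\|_n$. The sequence $I_nA$ has profile $A$. If $v_n$ is bounded with profile $A$, then $\langle v_n,I_n\Phi\rangle_n\to\langle A,\Phi\rangle$, first when the $\hat\Phi_j$ have compact support and then, by density, for all $\Phi\in X$. Hence
\begin{equation}\label{e:pyth}
\|v_n-I_nA\|_n^2=\|v_n\|_n^2-\|A\|^2+o(1).
\end{equation}

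The following lemma shows that a platelet does not interact with the continuum of resonant triads that are tilted out of its plane.

\begin{lem}\label{l:cont}
If $v_n$ and $w_n$ are bounded with profiles $A$ and $B$, then $T_n(v_n,w_n,I_n\Phi)\to T(A,B,\Phi)$ for every $\Phi\in X$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:tri} we may assume that the $\hat\Phi_j$ are bounded with compact support. The function $I_n\Phi$ is a sum of six terms, and by symmetry it is enough to treat the one with spectrum near $e_3$. Its Fourier transform is $O(\eps^{-9/4})$ and is supported in a set $\Theta=\{e_3+(\eps\xi,\delta\zeta):|\xi|,|\zeta|\leq C\}$, where $|\Theta|\lesssim\eps^{5/2}$. The contribution of any region of pairs $(k,l)$ is bounded by a multiple of
\[
\eps^{-1/2}\iint|\hat v_n(k)||\hat w_n(l)|1_\Theta(-k-l)\rd k\rd l ,
\]
taken over that region. We have $\|\hat v_n\|_2+\|\hat w_n\|_2\lesssim\eps^{-1}$. Fix $R\geq1$.

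Outside $\Sigma_{R\eps}$ these $L^2$ norms are $O(R^{-1}\eps^{-1})$. By Young's inequality, the region where $k$ or $l$ lies outside $\Sigma_{R\eps}$ contributes $O(R^{-1})$.

Next let $k,l\in\Sigma_{R\eps}$, and write $-k-l=e_3+(\eps\xi,\delta\zeta)\in\Theta$. With $k_z$ the vertical component of $k$,
\begin{equation}\label{e:res}
1+O(R\eps)=|l|^2=|k+e_3|^2+2\delta k_z\zeta+O(\eps).
\end{equation}
For fixed $k$ with $|k_z|\geq R^2\delta$, this confines $\zeta$ to an interval of length $O(R^{-1})$. On this region the kernel $1_\Theta(-k-l)$ therefore has integral $O(R^{-1}\eps^{5/2})$ in $l$, and integral $O(\eps^{5/2})$ in $k$. By Schur's test the region contributes $O(R^{-1/2})$.

In the remaining region $|k_z|\leq R^2\delta$, and \eqref{e:res} gives $k\cdot e_3=-\frac12+O_R(\eps)$. Since $|k|=1+O(R\eps)$, it follows that $k=e_j+(O_R(\eps),O_R(\delta))$ with $j=1$ or $j=2$. Then $l$ is equally close to the other of $e_1,e_2$.

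Up to an error $O(R^{-1/2})$, we may thus restrict the rescaled frequencies to a ball, whose radius depends only on $R$ and may be taken larger than $R$. On the product of two such balls we are integrating $\hat V_{1,n}\otimes\hat W_{2,n}$ and $\hat V_{2,n}\otimes\hat W_{1,n}$ against a fixed square-integrable kernel. These tensor products converge weakly to $\hat A_1\otimes\hat B_2$ and $\hat A_2\otimes\hat B_1$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lem}\label{l:nonvan}
If $v_n$ is bounded and $T_n(v_n)\not\to0$, then there are rigid motions $g_n$ such that a subsequence of $v_n\circ g_n$ has a non-zero profile.
\end{lem}

\begin{proof}
Assume that $\|v_n\|_n\leq1$ and that all such profiles vanish. We show that $T_n(v_n)\to0$. Fix $\eta>0$, put $f=|\hat v_n|$, and take $K$ and $E$ from \eqref{e:tail}. Then $|E|\leq K^2\eps^{5/2}$. Starting from $E'=E$, use Lemma~\ref{l:plate} to remove plates from $E'$ until
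\[
t(E',E,E)<\eta K^{-3}\eps^5 .
\]
Each step removes measure at least $c\eps^{5/2}$. So the number $M$ of plates and their size $C$ are bounded independently of $n$.

Choose $\psi\in C_c^\infty(\R^3)$ with $0\leq\psi\leq1$ and $\psi=1$ on $\{|\xi|,|\zeta|\leq C\}$. For $R\in SO(3)$, define $\psi_R(k)=\psi(\xi,\zeta)$ when $k=R(e_1+(\eps\xi,\delta\zeta))$. Let $R_1,\dots,R_M$ be the rotations of the removed plates, and set $\Psi=\prod_i(1-\psi_{R_i})$. Then $0\leq\Psi\leq1$ and $\Psi=0$ on $E\setminus E'$. By \eqref{e:tail},
\[
|T_n(\Psi v_n,v_n,v_n)|\leq\Lambda(\Psi f,f,f)\leq\eta+K^3\eps^{-5}t(E',E,E)\leq2\eta .
\]

For any $x$ and $R$ we have $(\psi_Rv_n)(x)=(2\pi)^{-3/2}\mu_n^{1/8}\int\psi\hat V_{1,n}$, where $\hat V_{1,n}$ is formed from the function $x'\mapsto v_n(x+Rx')$. Our assumption therefore gives $\sup_R\|\psi_Rv_n\|_\infty=o(\mu_n^{1/8})$. The convolution kernel of $\psi_R$ has $L^1$ norm independent of $R$ and $n$, and $1-\Psi=\sum_i\psi_{R_i}\prod_{j<i}(1-\psi_{R_j})$. Hence $\|(1-\Psi)v_n\|_\infty=o(\mu_n^{1/8})$, and
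\[
|T_n((1-\Psi)v_n,v_n,v_n)|\leq\mu_n^{7/8}\|(1-\Psi)v_n\|_\infty\|v_n\|_2^2\to0 .
\]
Since $\eta$ was arbitrary, $T_n(v_n)\to0$.
\end{proof}

We can now prove Lemma~\ref{l:amp} and the inequality \eqref{e:key} together.

\begin{lem}\label{l:sharp}
The supremum $S$ is attained, and $S_\mu:=\sup_{\|v\|_\mu=1}T_\mu(v)\to S$ as $\mu\to0^+$.
\end{lem}

\begin{proof}
Clearly $S>0$. By \eqref{e:embed} and Lemma~\ref{l:tri}, $S\leq\liminf S_\mu\leq\bar S:=\limsup S_\mu<\infty$. Choose $\mu_n\to0^+$ and $v_n$ with $\|v_n\|_n=1$ and $T_n(v_n)\to\bar S$. By Lemma~\ref{l:nonvan}, we may assume that $v_n$ has a profile $A$ with $0<\|A\|\leq1$. Put $r_n=v_n-I_nA$. Expanding $T_n(r_n)$ and using Lemma~\ref{l:cont} gives $T_n(v_n)=T(A)+T_n(r_n)+o(1)$. By \eqref{e:pyth},
\[
\bar S\leq T(A)+\bar S(1-\|A\|^2)^{3/2}\leq\bar S\big(\|A\|^3+(1-\|A\|^2)^{3/2}\big).
\]
This forces $\|A\|=1$ and $T(A)=\bar S$. Hence $\bar S=S$ and $A$ is a maximiser.
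\end{proof}

If $A$ is a ground state, then as $\mu\to0^+$ we have
\begin{equation}\label{e:pass}
\inf_{\|v\|_\mu=1/S}\cJ_\mu(v)=c_*+o(1),\qquad\cJ_\mu(sI_\mu A)=(3s^2-2s^3)c_*+o(1)\quad\text{uniformly for }s\in[0,2].
\end{equation}

\begin{lem}\label{l:decomp}
Let $v_n$ be bounded, with $\|\cJ_n'(v_n)\|_*\to0$. Along a subsequence there are $J\geq0$, non-zero solutions $A^1,\dots,A^J\in X$ of \eqref{e:amp} and rigid motions $g_n^i$ such that
\[
\Big\|v_n-\sum_{i=1}^J(I_nA^i)\circ g_n^i\Big\|_n\to0,\qquad\|v_n\|_n^2\to\sum_{i=1}^J\|A^i\|^2,\qquad\cJ_n(v_n)\to\sum_{i=1}^J\cJ(A^i).
\]
\end{lem}

\begin{proof}
We have $\|v_n\|_n^2=T_n(v_n)+o(1)$. If this tends to zero, take $J=0$. Otherwise, by Lemma~\ref{l:nonvan}, we may apply rigid motions and assume that $v_n$ has a profile $A\neq0$. Testing with $I_n\Phi$ and using Lemma~\ref{l:cont} gives $\langle A,\Phi\rangle=T(A,A,\Phi)$ for all $\Phi\in X$. So $A$ solves \eqref{e:amp}.

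We claim that $r_n=v_n-I_nA$ again satisfies $\|\cJ_n'(r_n)\|_*\to0$. Let $\varphi_n$ be any bounded sequence, and pass to a subsequence with profile $\Phi$. Then
\[
\big(\cJ_n'(r_n)-\cJ_n'(v_n)\big)\varphi_n=-\langle I_nA,\varphi_n\rangle_n+2T_n(v_n,\varphi_n,I_nA)-T_n(I_nA,\varphi_n,I_nA).
\]
By Lemma~\ref{l:cont} this tends to $-\langle A,\Phi\rangle+T(A,A,\Phi)=0$, which proves the claim.

We now repeat the argument with $r_n$. By \eqref{e:pyth}, each step lowers the squared norm by $\|A\|^2\geq S^{-2}$, so the process terminates. This gives the first two limits. The third follows from $\cJ_n(v_n)=\frac16\|v_n\|_n^2+o(1)$.
\end{proof}

\subsection{Reduction to the Critical Shell}\label{ss:reduce}

Write \eqref{e:steady} as $\bL\bu=\bF_1(\bu)$, where $\bL=\Delta-\bM_1$ has symbol $p-(\bM_1+1)$ and $\bF_1(\bu)=\bF(\bu,\mu)-\bM_1\bu$. The vectors $\bb=U_0+pU_1$ and $\bb^*=U_1^*+pU_0^*$ satisfy
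\begin{equation}\label{e:b}
\bL\bb=p^2U_1,\qquad\bL^T\bb^*=p^2U_0^*,\qquad U_0^*\cdot\bb=\bb^*\cdot U_1=1 .
\end{equation}
We decompose
\[
\bu=\bb v+\bw,\qquad v=\chi(U_0^*\cdot\bu),\qquad\bw\in W:=\{\bw\in H^2:\chi(U_0^*\cdot\bw)=0\},
\]
and define the projection $\Pi\bh=\bh-\chi(\bb^*\cdot\bh)U_1$ on $L^2$.

For $k\in\Omega$, the matrix $\bL(k)$ maps the hyperplane $(U_0^*)^\perp$ into $(\bb^*)^\perp$. It does so bijectively, because its kernel is either trivial or spanned by $U_0$. For $k\notin\Omega$, Hypothesis~\ref{h:1} gives $|\bL(k)^{-1}|\lesssim(1+|k|^2)^{-1}$. So $\bL:W\to\Pi L^2$ is an isomorphism. By \eqref{e:b}, the steady equation is equivalent to the pair
\begin{align}
\bL\bw&=\Pi\bF_1(\bb v+\bw),\label{e:w}\\
(p^2+\mu)v&=\chi(v^2)+\mathcal{R},\qquad\mathcal{R}:=\chi\big(\bb^*\cdot\bF_1(\bb v+\bw)\big)+\mu v-\chi(v^2).\label{e:v}
\end{align}

\begin{lem}\label{l:rem}
There is $\rho>0$ such that the following holds for small $\mu$. Suppose that $v$ has spectrum in $\Omega$ and $\|v\|_\mu\leq\mu^{3/4}$, that $\bw\in W$ solves \eqref{e:w}, and that $\bu=\bb v+\bw$ has $\|\bu\|_\infty\leq\rho$. Then
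\[
\|\bw\|_{H^2}+\|\mathcal{R}\|_*\lesssim\mu^{1/4}\|v\|_\mu,\qquad\|\bu-vU_0\|_{H^2}\lesssim\|v\|_\mu .
\]
\end{lem}

\begin{proof}
From $|\bu|^2\leq|\bu||\bb v|+\rho|\bw|$ we get $\|\bu\|_4^2\leq\|\bb v\|_4^2+2\rho\|\bw\|_2$. Since $|\bF_1(\bu)|\lesssim\mu|\bu|+|\bu|^2$, the estimate \eqref{e:ST} gives
\[
\|\bw\|_{H^2}\lesssim\|\bF_1(\bu)\|_2\lesssim\mu^{1/2}\|v\|_\mu+\mu^{-1/2}\|v\|_\mu^2+(\mu+\rho)\|\bw\|_2 .
\]
For small $\rho$ and $\mu$ the last term can be absorbed. So $\|\bw\|_{H^2}$ and $\|\bF_1(\bu)\|_2$ are $O(\mu^{1/4}\|v\|_\mu)$, and $\bh=\bu-vU_0=pvU_1+\bw$ has $\|\bh\|_{H^2}\lesssim\|v\|_\mu$.

Test $\mathcal{R}$ with a function $\varphi$ that has spectrum in $\Omega$ and $\|\varphi\|_\mu=1$. The term $p\,U_0^*\cdot\bF_1$ contributes $O(\|\bF_1\|_2\|p\varphi\|_2)=O(\mu^{1/4}\|v\|_\mu)$. By the normalisation in Hypothesis~\ref{h:2}, the other terms are
\[
U_1^*\cdot\bF_1(\bu)+\mu v-v^2=O\big(\mu|\bh|+\mu^2|v|+|v||\bh|+|\bh|^2+\mu v^2+|v|^3\big).
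\]
We use $\|\varphi\|_2\leq\mu^{-1/2}$ for the terms containing $\mu$ and $\|\varphi\|_4\lesssim\mu^{-1/4}$ for the others. With \eqref{e:ST}, the total contribution is
\[
O\big(\mu^{1/2}\|v\|_\mu+\mu^{-1/2}\|v\|_\mu^2+\mu^{-1}\|v\|_\mu^3\big)=O\big(\mu^{1/4}\|v\|_\mu\big).\qedhere
\]
\end{proof}

\subsection{Classification and Existence}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Decompose $\bu_n=\bb v_n+\bw_n$ and put $V_n=\mu_n^{-7/8}v_n$. Then $\|V_n\|_n^2\leq\cN_n(\bu_n)$, so Lemma~\ref{l:rem} applies for large $n$. It shows that $V_n\neq0$, that $\cN_n(\bu_n)=\|V_n\|_n^2+o(1)$, and that $\|\bu_n-v_nU_0\|_2\lesssim\mu_n^{7/8}$.

Equation \eqref{e:v} gives $\cJ_n'(V_n)\varphi=O(\mu_n^{1/4})\|\varphi\|_n$ when $\varphi$ has spectrum in $\Omega$. The estimate \eqref{e:off} covers the other frequencies, so $\|\cJ_n'(V_n)\|_*\to0$. Testing \eqref{e:v} with $v_n$ gives $1\leq S_n\|V_n\|_n+O(\mu_n^{1/4})$, so $V_n$ stays away from zero. The result follows from Lemma~\ref{l:decomp} and \eqref{e:L2}.
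\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
For radial functions $f_j\geq0$ supported in $\Omega$, using the three side lengths as coordinates gives
\[
\iint f_1(k)f_2(l)f_3(-k-l)\rd k\rd l=8\pi^2\prod_{j=1}^3\int f_j(r)\,r\rd r .
\]
If $f_j$ is admissible, its factor is $O(\mu^{-1/4})$ by Cauchy--Schwarz. Frequencies outside $\Omega$ contribute $O(\mu^{-1/2})$ by \eqref{e:ST}. Hence
\begin{equation}\label{e:radial}
\Big|\int v^3\Big|\lesssim\mu^{-3/4}\|v\|_\mu^3\qquad\text{for radial }v .
\end{equation}
Let $\bu$ be a radial small pattern. Then $v$ is radial. Either $\|v\|_\mu>\mu^{3/4}$, or Lemma~\ref{l:rem} applies. In the second case $v\neq0$, and testing \eqref{e:v} with $v$ gives $1\lesssim\mu^{-3/4}\|v\|_\mu+\mu^{1/4}$. In both cases $\|v\|_\mu\gtrsim\mu^{3/4}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Let $H$ be the space of real $L^2$ functions with spectrum in $\Omega$, with norm $\|\cdot\|_\mu$.

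\emph{The reduced functional.} If $v\in H$ and $\|v\|_\mu\leq\mu^{3/4}$, then $\|\bb v\|_{H^2}\lesssim\mu^{1/4}$. The map $\bF_1:H^2\to L^2$ is $C^1$, and near zero its derivative has norm $O(\mu+\|\bu\|_{H^2})$. So \eqref{e:w} has a unique solution $\bw(v)$ in a fixed small closed ball of $W$, by the contraction mapping principle. The map $v\mapsto\bw(v)$ is $C^1$, commutes with translations, and satisfies the estimates of Lemma~\ref{l:rem}.

A bounded weakly convergent sequence in $H^2(\R^3)$ converges locally uniformly, so $\bF_1:H^2\to L^2$ is weakly sequentially continuous. By uniqueness the same is true of $v\mapsto\bw(v)$, and hence of $v\mapsto\mathcal{R}$.

Normalise $\mathcal{V}(\mathbf{0},\mu)=0$ and put $\mathcal{F}(\bu)=\int(\frac12\bG\bu\cdot\Delta\bu-\mathcal{V}(\bu,\mu))$. At $\bu=\bb v+\bw(v)$, equation \eqref{e:w} says that
\[
\Delta\bu-\bF(\bu,\mu)=\phi\,U_1,\qquad\phi=(p^2+\mu)v-\chi(v^2)-\mathcal{R}\in H .
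\]
Since $\bG U_1=U_0^*$, the derivative of $v\mapsto\mathcal{F}(\bb v+\bw(v))$ in the direction $\varphi\in H$ is
\[
\int\phi\,U_0^*\cdot(\bb\varphi+\bw'(v)\varphi)=\int\phi\varphi .
\]
Thus critical points give solutions of \eqref{e:steady}. Put $v=\mu^{7/8}V$ and divide the functional by $\mu^{7/4}$. It becomes $\cJ_\mu(V)-\mathcal{K}(V)$, where $\mathcal{K}(0)=0$ and $\mathcal{K}'(V)=\mu^{-7/8}\mathcal{R}$. By Lemma~\ref{l:rem}, both $\mathcal{K}$ and $\mathcal{K}'$ are $O(\mu^{1/4})$ on $\{\|V\|_\mu\leq4/S\}$.

Multiply $\mathcal{K}$ by a fixed smooth function of $\|V\|_\mu$ which equals $1$ on $[0,3/S]$ and vanishes on $[4/S,\infty)$. We obtain $\tilde\cJ\in C^1(H)$, which differs from $\cJ_\mu$ by $O(\mu^{1/4})$ in value and derivative, uniformly on $H$.

\emph{The mountain pass.} We use the following form of the mountain pass theorem \cite[Chapter 2]{Willem}. If the infimum of a $C^1$ functional over a sphere about $0$ exceeds its values at $0$ and at a point outside the sphere, then there is a Palais--Smale sequence at the minimax level over paths joining these two points.

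By \eqref{e:pass}, this applies to $\tilde\cJ$ with the sphere of radius $1/S$ and the point $2I_\mu A$, where $A$ is a ground state. The level is $c_\mu=c_*+o(1)$. For fixed small $\mu$ we obtain $V_i\in H$ with $\tilde\cJ(V_i)\to c_\mu$ and $\tilde\cJ'(V_i)\to0$. The identity
\begin{equation}\label{e:ident}
\|V\|_\mu^2=6\cJ_\mu(V)-2\cJ_\mu'(V)V
\end{equation}
shows that $V_i$ is bounded. It also shows that, for large $i$, both $\|V_i\|_\mu^2$ and $T_\mu(V_i)$ equal $6c_\mu+O(\mu^{1/4})=S^{-2}+o(1)$. In particular the cut-off is inactive near $V_i$.

Since $T_\mu(V_i)\leq\mu^{7/8}\|V_i\|_\infty\|V_i\|_2^2$, we can translate so that $|V_i(0)|$ is bounded below, uniformly in $i$. A subsequence then converges weakly to some $V\neq0$, with $\|V\|_\mu^2\leq S^{-2}+o(1)$. By weak continuity, $V$ is a critical point.

The corresponding solution $\bu_\mu=\bb v+\bw(v)$ is non-zero. It satisfies $\|\bu_\mu\|_{H^2}\lesssim\mu^{3/8}$ and $\cN_\mu(\bu_\mu)\leq S^{-2}+o(1)$. Part (i) supplies the matching lower bound.
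\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:SH}]
With $u=\gamma^{-1}\mu^{7/8}V$ we have
\[
\gamma^2\mu^{-7/4}\mathcal{E}_\mu(u)=\cJ_\mu(V)+\tfrac14\gamma^{-2}\mu^{7/4}\|V\|_4^4 .
\]
The last term is non-negative, and it is $O(\mu^{3/4}\|V\|_\mu^4)$ by \eqref{e:ST}. For small $\mu$ we have $\cJ_\mu\geq0$ on $\{\|V\|_\mu\leq1/S\}$, so every path from $0$ to $\{\mathcal{E}_\mu<0\}$ crosses the boundary of this ball. The two statements in \eqref{e:pass} now give the lower and upper bounds for $\mathcal{B}_\mu$. For the steady platelet, $\|V\|_\mu^2\to S^{-2}$ and $\cJ_\mu'(V)V\to0$, so \eqref{e:ident} gives $\cJ_\mu(V)\to c_*$. Finally, by \eqref{e:radial}, we have $\mathcal{E}_\mu(u)\geq\frac14\|u\|_\mu^2$ for radial $u$ with $\|u\|_\mu$ at most a small multiple of $\mu^{3/4}$. This gives the last claim.
\end{proof}

\section{Proof of Theorem~\ref{t:dyn}}\label{s:dynamic}

We show that \eqref{e:RD} is close to a gradient flow of $\cJ_\mu$. We then find an orbit that never leaves the level of the mountain pass. The system is locally well posed in $H^{7/4}(\R^3)\subset L^\infty$, with continuous dependence on the initial data, and solutions continue as long as this norm is bounded \cite[Chapter 3]{Henry}.

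\subsection{An Approximate Gradient Flow}

Write \eqref{e:RD} as $\bu_t=\mathcal{A}\bu-\bD\bF_2(\bu)$, where
\[
\mathcal{A}(k)=-\bD\big(|k|^2+D_{\bu}\bF(\mathbf{0},\mu)\big),\qquad\bF_2(\bu)=\mathbf{Q}(\bu,\bu)+O(\mu|\bu|^2+|\bu|^3).
\]
For small $|p|$ and $\mu$, the matrix $\mathcal{A}$ has a simple real eigenvalue $\lambda$ near zero. Normalise its right and left eigenvectors by $U_0^*\cdot\bq=1$ and $\bq^*\cdot\bq=1$. Simplicity means that $\beta:=U_1^*\cdot\bD^{-1}U_0\neq0$, and we have
\[
\bq=U_0+O(|p|+\mu),\qquad\bD^T\bq^*=\beta^{-1}U_1^*+O(|p|+\mu).
\]
Pair the equation $\lambda\bD^{-1}\bq=(\bL-\mu\bM_2+O(\mu^2))\bq$ with $\bb^*$ and use \eqref{e:b}. This gives
\[
\lambda=-m\,(p^2+\mu),\qquad m=-\beta^{-1}+O(|p|+\mu).
\]
Hypothesis~\ref{h:4} forces $\beta<0$, so $m$ is bounded above and below by positive constants.

Let $\chi'$ be the indicator function of $\{|p|\leq\mu^{3/16}\}$. In this section we decompose $\bu=\bq v+\bw$, with $v=\chi'(\bq^*\cdot\bu)$. Then
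\begin{equation}\label{e:flow}
v_t=-m\big[(p^2+\mu)v-\chi'(v^2)-\mathcal{R}\big],\qquad\mathcal{R}:=-\chi'\big(m^{-1}\bD^T\bq^*\cdot\bF_2(\bu)\big)-\chi'(v^2).
\end{equation}
On the complementary spectral subspace, Hypothesis~\ref{h:4} and the formula for $\lambda$ give
\[
|\re^{t\mathcal{A}(k)}|\lesssim\exp\big(-c\mu^{3/8}(1+|k|^2)t\big).
\]
The norm of this semigroup from $L^2$ to $H^{7/4}$ therefore has integral $O(\mu^{-3/8})$ over $t>0$.

Put $V=\mu^{-7/8}v$ and $\tau=\mu t$, and define
\[
G=(p^2+\mu)V-\mu^{7/8}\chi'(V^2),\qquad\cD=\mu^{-1/2}\|G\|_2,\qquad|V|_\mu=\mu^{1/2}\|V\|_2\leq\|V\|_\mu .
\]
Here $G$ is the $L^2$ gradient of $\cJ_\mu$ on the range of $\chi'$. Below, the constants $C_K$ may depend on $K$, while $c$ and $C$ do not.

\begin{lem}\label{l:flow}
Fix $K>0$, let $\mu$ be small, and suppose that $\bw(0)=\mathbf{0}$. As long as $\|V\|_\mu\leq K$, we have $\|\bu-vU_0\|_{H^{7/4}}\leq C_K\mu^{7/8}$ and
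\begin{equation}\label{e:diss}
\frac{\mathrm{d}}{\mathrm{d}\tau}\cJ_\mu(V)\leq-c\cD^2+C_K\mu^{1/8},\qquad|V_\tau|_\mu\leq C\cD+C_K\mu^{1/16},\qquad\|\cJ_\mu'(V)\|_*\leq\cD+C_K\mu^{3/16}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:ST}, $\|v\|_4+\|v\|_\infty\leq C_K\mu^{5/8}$. We also have $\|(\bq-U_0)v\|_{H^2}\leq C_K\mu^{7/8}$. While $\|\bw\|_{H^{7/4}}\leq\mu^{3/4}$, it follows that $\|\bF_2(\bu)\|_2\leq C_K\mu^{5/4}$. The variation-of-constants formula then gives $\|\bw\|_{H^{7/4}}\leq C_K\mu^{5/4-3/8}=C_K\mu^{7/8}$. By continuity this bound persists, so $\bh=\bu-vU_0$ satisfies the first claim.

On the support of $\chi'$ we have $-m^{-1}\bD^T\bq^*=U_1^*+O(\mu^{3/16})$. Moreover,
\[
U_1^*\cdot\bF_2(\bu)-v^2=O\big(|v||\bh|+|\bh|^2+\mu v^2+|v|^3\big),
\]
which has $L^2$ norm at most $C_K\mu^{3/2}$. So $\|\mathcal{R}\|_2\leq C_K\mu^{3/16+5/4}=C_K\mu^{23/16}$. Equation \eqref{e:flow} becomes $V_\tau=-\mu^{-1}m(G-r)$, where $r=\mu^{-7/8}\mathcal{R}$ satisfies $\mu^{-1/2}\|r\|_2\leq C_K\mu^{1/16}$. This gives the first two inequalities in \eqref{e:diss}. The third follows from $\|\varphi\|_2\leq\mu^{-1/2}\|\varphi\|_\mu$ and \eqref{e:off}.
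\end{proof}

We also need an interpolation inequality. For $V\neq0$ in the range of $\chi'$, apply Lemma~\ref{l:tri} with the parameter $\mu'=\|V\|_\mu^2/\|V\|_2^2\leq1$. Since $\|V\|_{\mu'}^2\leq2\|V\|_\mu^2$, we obtain
\begin{equation}\label{e:interp}
|T_\mu(V)|\leq C\|V\|_\mu^{5/4}|V|_\mu^{7/4}.
\end{equation}

\subsection{The Threshold Orbit}

Let $K>3/S$ be a constant, to be fixed below independently of $\eta$. By Lemma~\ref{l:sard}, there are arbitrarily small $\eta\in(0,c_*/2)$ for which $c_*+\eta$ is not a critical value of $\cJ$. Fix such an $\eta$, and take $\mu$ small in terms of $\eta$ and $K$.

In Lemma~\ref{l:decomp}, the limit of $\cJ_n(v_n)$ is either zero or at least $c_*$. If it lies in $(0,2c_*)$, then it is a critical value of $\cJ$. Hence $\|\cJ_\mu'\|_*$ is bounded below, uniformly for small $\mu$, on the parts of the two levels $\{\cJ_\mu=c_*\pm\eta\}$ where $\|V\|_\mu\leq K$. By \eqref{e:diss}, these levels can only be crossed downwards.

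Take a ground state $A$, and for $s\in[0,2]$ consider the solution with $V(0)=sI_\mu A$ and $\bw(0)=\mathbf{0}$. Let $[0,\tau_s)$ be the maximal interval on which it exists and $\|V\|_\mu<K$. By \eqref{e:pass}, we have $\cJ_\mu(V)<c_*+\eta$ initially, and hence on all of $[0,\tau_s)$. Define
\[
O_\pm=\big\{s:\ \cJ_\mu(V(\tau))<c_*-\eta\ \text{ and }\ \pm(\|V(\tau)\|_\mu-1/S)>0\ \text{ for some }\tau<\tau_s\big\}.
\]
These sets are open in $[0,2]$, with $0\in O_-$ and $2\in O_+$. They are disjoint, because $\{\cJ_\mu<c_*-\eta\}$ is forward invariant on $[0,\tau_s)$ and, by \eqref{e:pass}, does not meet the sphere $\|V\|_\mu=1/S$. So some $s$ belongs to neither set. For this $s$,
\begin{equation}\label{e:window}
|\cJ_\mu(V(\tau))-c_*|\leq\eta\qquad\text{for all }\tau\in[0,\tau_s).
\end{equation}

Let $I\subset[0,\tau_s)$ be an interval of length at most one. By \eqref{e:diss} and \eqref{e:window}, we have $\int_I\cD^2\leq C\eta$, and
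\begin{equation}\label{e:slow}
|V(\tau)-V(\tau')|_\mu\leq C\eta^{1/2}\qquad\text{for }\tau,\tau'\in I .
\end{equation}
If $I$ has length one, it contains a time $\tau'$ with $\|\cJ_\mu'(V(\tau'))\|_*\leq C\eta^{1/2}$. At that time \eqref{e:ident} gives $\|V(\tau')\|_\mu\leq C$. Comparing $V(\tau)$ with such a time if $\tau\geq1$, and with $V(0)$ otherwise, we find that $|V(\tau)|_\mu\leq C$ on $[0,\tau_s)$. Then \eqref{e:interp} and \eqref{e:window} give
\[
\tfrac12\|V\|_\mu^2\leq2c_*+C\|V\|_\mu^{5/4}.
\]
So $\|V\|_\mu\leq K_0$ on $[0,\tau_s)$, with $K_0$ independent of $K$ and $\eta$. We fix $K=K_0+3/S+1$. By Lemma~\ref{l:flow} the solution is bounded in $H^{7/4}$, and therefore $\tau_s=\infty$.

It remains to identify its shape. By Lemma~\ref{l:decomp} and \eqref{e:L2}, arguing by contradiction, there is $\eta_1>0$ with the following property. If $\|V\|_\mu\leq K$, and if $\mu$, $|\cJ_\mu(V)-c_*|$ and $\|\cJ_\mu'(V)\|_*$ are all at most $\eta_1$, then
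\[
\|\mu^{7/8}V-P_\mu[A']\circ g\|_2\leq\tfrac13\theta\mu^{3/8}
\]
for some ground state $A'$ and rigid motion $g$. Choose $\eta\leq\eta_1$ so small that $C\eta^{1/2}\leq\min\{\eta_1,\theta/3\}$. Then this bound holds at some time in every interval $[\tau,\tau+1]$. By \eqref{e:slow}, it holds at time $\tau$ with $\frac23\theta$ in place of $\frac13\theta$. Finally, $\|\bu-vU_0\|_2\leq C_K\mu^{7/8}=o(\mu^{3/8})$. Since $\theta$ was arbitrary, the constant factor $|U_0|$ is harmless, and Theorem~\ref{t:dyn} follows. \qed

\section{Discussion}\label{s:disc}

We have shown that the smallest localised patterns at a generic three-dimensional Turing instability are described by the single system \eqref{e:amp}. Their order is that of a planar hexagonal lattice, and their ratio of thickness to diameter tends to zero like $\mu^{1/4}$. For the Swift--Hohenberg energy, Corollary~\ref{c:SH} shows that the spherical droplets of \cite{BK} do not give the lowest barrier close to onset. The ratio of the two barriers is only known to be $O(\mu^{1/4})$, so very small values of $\mu$ may be needed to see the platelet win in a computation. The formula \eqref{e:platelet} provides initial data for such a computation.

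Several questions are not settled here. We have not proved that the ground state of \eqref{e:amp} is unique or non-degenerate modulo symmetries, nor that it has the full symmetry of a hexagonal prism. For this reason our convergence statements involve subsequences, and we do not claim that the solutions $\bu_\mu$ form a continuous branch. The same gap prevents us from making the solutions of Theorem~\ref{t:dyn} stationary in non-variational systems. As \eqref{e:amp} contains no parameters, one verification of symmetry and non-degeneracy would be relevant to all systems at once.

Theorem~\ref{t:main} says nothing about the shape of patterns with $\cN_\mu\to\infty$. In particular it does not exclude bcc patches at the larger energy $\mu^{3/2}$. It would also be interesting to continue the platelets away from onset, and to learn whether they thicken into three-dimensional crystals or undergo snaking as their planar counterparts do numerically \cite{HBL2,BHL}.

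\appendix

\section{Proof of Lemma~\ref{l:plate}}\label{a:plate}

Constants in this appendix depend on $K$ and $\eta$. Put $\Sigma=\Sigma_{K\eps}$, and for $l\in\Sigma$ let $\Gamma(l)=\{k\in\Sigma:k+l\in\Sigma\}$. Then $k\in\Gamma(l)$ if and only if $l\in\Gamma(k)$, and in that case $k\cdot l=-\frac12+O(\eps)$. So $\Gamma(l)$ lies within $O(\eps)$ of a circle of radius $\sqrt3/2$. It meets any ball of radius $r$ in measure $O(\eps^2r)$.

\emph{Step 1: two separated circles.} By assumption, $\int_{E'}|E\cap\Gamma(k)|\rd k\geq\eta\eps^5$. By Cauchy--Schwarz, the set
\[
\{(k,l,l')\in E'\times E\times E:\ l,l'\in\Gamma(k)\}
\]
has measure at least $\eta^2K^{-1}\eps^{15/2}$. The triples with $|l-l'|\leq\kappa\delta$ have measure $O(|E|^2\eps^2\kappa\delta)=O(\kappa\eps^{15/2})$. Fix $\kappa>0$ so small that this is at most half of the total. Since $|E\times E|\leq K^2\eps^5$, there are $l,l'\in E$ with
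\[
|l-l'|\geq\kappa\delta,\qquad|E'\cap\Gamma(l)\cap\Gamma(l')|\geq\tfrac12\eta^2K^{-3}\eps^{5/2}.
\]
It remains to cover $\Gamma(l)\cap\Gamma(l')$ by two plates.

\emph{Step 2: two segments.} Rescale $l$ and $l'$ to unit length, which moves them by $O(\eps)$, and put $d=|l-l'|\geq\kappa\delta/2$. Every $k$ in the intersection satisfies
\[
|k|^2=1+O(\eps),\qquad k\cdot(l+l')=-1+O(\eps),\qquad k\cdot(l-l')=O(\eps).
\]
In particular $|l+l'|\geq\frac12$. Use the orthonormal basis $\nu_1=(l+l')/|l+l'|$, $\nu_2=(l-l')/d$ and $\nu_3=\nu_1\times\nu_2$. Since $(\eps/d)^2=O(\eps)$, we find
\[
k\cdot\nu_1=-|l+l'|^{-1}+O(\eps),\qquad k\cdot\nu_2=O(\eps/d),\qquad(k\cdot\nu_3)^2=b+O(\eps),
\]
where $b=1-|l+l'|^{-2}$.

If $d\leq1$, then $|l+l'|^2=4-d^2\geq3$ and $b\geq\frac23$. So $k\cdot\nu_3=\pm\sqrt b+O(\eps)$, while $k\cdot\nu_2=O(\delta)$. If $d>1$, then $k\cdot\nu_2=O(\eps)$, while $k\cdot\nu_3$ lies in at most two intervals of length $O(\eps^{1/2})=O(\delta)$. In both cases the intersection is the union of at most two sets, each within $O(\eps)$ of a segment of length $O(\delta)$.

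\emph{Step 3: from segments to plates.} Consider one of these sets, and let $\nu$ be the direction of its segment. Let $k_0$ be a unit vector within $O(\eps)$ of one of its points. Each of its points has the form $k=k_0+a\nu+O(\eps)$, with $a=O(\delta)$. From $|k|^2=1+O(\eps)$ and $|k-k_0|^2=O(\eps)$ we get $(k-k_0)\cdot k_0=O(\eps)$, and hence $a\,\nu\cdot k_0=O(\eps)$. So $\nu$ may be replaced by its projection $\nu'$ onto $k_0^\perp$. Choose $R\in SO(3)$ that sends $e_1$ to $k_0$ and the vertical axis to a line containing $\nu'$. The set then lies in a plate of bounded size with rotation $R$. One of the two plates contains at least half of $E'\cap\Gamma(l)\cap\Gamma(l')$. \qed

\section{Properties of the Amplitude System}

\begin{lem}\label{l:sard}
The set of critical values of $\cJ$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
We first show that $B\mapsto T(A,B,\cdot)$ is a compact operator on $X$ for each $A\in X$. Let $B_n\rightharpoonup0$ and $\Phi_n\rightharpoonup\Phi$ in $X$. Choose $\mu_n\to0^+$ so quickly that $B_n^{\mu_n}-B_n$ and $\Phi_n^{\mu_n}-\Phi_n$ tend to zero in norm. Then $I_nB_n$ and $I_n\Phi_n$ have profiles $0$ and $\Phi$. By \eqref{e:embed} and Lemma~\ref{l:cont}, $T(A,B_n,\Phi_n)\to0$, which proves compactness.

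Thus $\cJ$ is a polynomial whose Hessian at each point is a compact perturbation of the identity. Near a critical point, Lyapunov--Schmidt reduction identifies the critical points of $\cJ$ with those of a $C^\infty$ function of finitely many variables, with the same critical values. These values form a null set by Sard's theorem. Since $X$ is separable, countably many such neighbourhoods cover the critical set.
\end{proof}

The last lemma shows that the three waves of a ground state are phase-locked, as they are in a periodic hexagon pattern.

\begin{lem}\label{l:shape}
If $A$ is a ground state, then its three components contribute equally to $\|A\|^2$. After a common translation, and multiplication by constant unit factors whose product is one, each $\hat A_j$ is continuous and strictly positive.
\end{lem}

\begin{proof}
Testing the $j$th equation in \eqref{e:amp} with $A_j$ gives $2\int(1+s_j^2)|\hat A_j|^2=\frac13T(A)$, which proves the first claim. In Fourier variables $q=(\xi,\zeta)$, the system reads
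\[
(1+s_j^2)\hat A_j(q)=2(2\pi)^{-3/2}\,\overline{(\hat A_{j+1}*\hat A_{j+2})(-q)},
\]
so each $\hat A_j$ is continuous. Replacing every $\hat A_j$ by $|\hat A_j|$ preserves the norm and does not decrease $T$. Hence it produces another ground state, and $T$ is unchanged.

By the equation for this new ground state, the non-empty open sets $O_j=\{\hat A_j\neq0\}$ satisfy $O_j=-(O_{j+1}+O_{j+2})$. Therefore $O_1=O_1+(O_2-O_2)$. Since $O_2-O_2$ contains a ball about the origin, $O_1=\R^3$, and likewise for $O_2$ and $O_3$.

As $T$ was unchanged, the continuous phases $\omega_j=\hat A_j/|\hat A_j|$ satisfy $\omega_1(q)\omega_2(q')\omega_3(-q-q')=1$ for all $q,q'$. It follows that the three functions $\omega_j/\omega_j(0)$ are the same character of $\R^3$, and that $\omega_1(0)\omega_2(0)\omega_3(0)=1$. A translation removes the character.
\end{proof}

\end{document}
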